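# Regular mappings without bi-Lipschitz embeddings: Loewner manifolds and $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinonen and Semmes asked whether an Ahlfors regular space with a regular mapping into a Euclidean space embeds bi-Lipschitzly into some Euclidean space. The known counterexample is a carpet without a Poincaré inequality. We give a negative answer for Ahlfors regular Loewner spaces quasisymmetric to $\mathbb R^n$, for every $n\ge 2$. For $n\ge3$ the regular mapping takes values in $\mathbb R^n$ itself. The examples embed into no Banach space with the Radon–Nikodym property, and for $n\ge4$ they do not embed into $L^1$.

## 1. Introduction

A Lipschitz mapping $F\colon X\to Y$ between metric spaces is *regular* if, for some $C$, the preimage of each ball of radius $r$ can be covered by at most $C$ balls of radius $Cr$; see [DS2]. Such a mapping may fold, but only boundedly often at each scale. Every bi-Lipschitz embedding is regular.

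Heinonen and Semmes [HS, Question 8] asked for a converse. If an Ahlfors regular space admits a regular mapping into a Euclidean space, does it embed bi-Lipschitzly into a possibly larger one?

The question is particularly natural for the deformations of $\mathbb R^n$ by strong $A_\infty$ weights [DS1]. These are Ahlfors $n$-regular, are quasisymmetric to $\mathbb R^n$, and support a Poincaré inequality. Many of them embed into Euclidean spaces [S1], but Semmes [S2] and Laakso [L] found some that do not.

Two results bear directly on the question. Guo and Williams [GW], answering a question of Heinonen and Rickman [HR], proved an embedding theorem which gives a positive answer for *open* regular mappings of geodesic spaces. G. C. David and Eriksson-Bique [DE] showed that the answer in general is negative: Merenkov's slit carpet [M] maps regularly to the plane, yet embeds into no uniformly convex Banach space.

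The slit carpet is not a manifold and supports no Poincaré inequality. Moreover, the theorem of [DE] does not cover $L^1$, into which many spaces of Laakso type embed [CK3]. To our knowledge, this left the question open for Loewner spaces, for Ahlfors regular linearly locally contractible manifolds, and for the target $L^1$. It is these three forms of the question that we settle.

### 1.1. Main results

Call $X=(\mathbb R^n,D)$ a *deformed $n$-space* if $D$ is a proper geodesic metric, $X$ is Ahlfors $n$-regular, and the identity $\mathbb R^n\to X$ is quasisymmetric. Such a space is a linearly locally contractible manifold. For $n\ge2$ it therefore supports a $(1,1)$-Poincaré inequality [S3] and is $n$-Loewner [HK].

**Theorem A.** *For every $n\ge2$ there is a deformed $n$-space that admits a regular mapping into $\mathbb R^{\max\{n,3\}}$, but no bi-Lipschitz embedding into any Banach space with the Radon–Nikodym property.*

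Regular mappings preserve Hausdorff dimension, so the target dimension is optimal for $n\ge3$.

**Theorem B.** *For every $n\ge4$ there is a deformed $n$-space that admits a regular mapping into $\mathbb R^n$, but no bi-Lipschitz embedding into $L^1$ or into any Banach space with the Radon–Nikodym property.*

Both proofs use an extension theorem for regular mappings. It also shows that every compact counterexample sits inside a deformed space that is a counterexample.

**Theorem C.** *Let $Z$ be a compact metric space with a regular mapping into a Euclidean space. For all large $n$, $Z$ embeds bi-Lipschitzly into a deformed $n$-space that admits a regular mapping into $\mathbb R^n$.*

We do not decide whether a deformed $2$-space with a regular mapping into $\mathbb R^2$ must embed into a Euclidean space, nor whether Theorem B holds for $n\le 3$.

Several ingredients are borrowed. Repeatedly doubling part of an interval is Laakso's construction [L], [LP]. Its two-dimensional version was used against $L^1$ by Lee and Sidiropoulos [LS]. Our differentiation arguments follow the ideas of [CK1], [CK2], [LS], and the metric of Section 4.1 is that of [S2]. The new ingredients are a sparse pattern of doubling, for which one additional linear coordinate produces a regular mapping, and the extension of regular mappings without increase of dimension.

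### 1.2. Structure of the paper

Section 2 states the results we quote. In Section 3 we construct two compact spaces that have regular mappings but no embeddings. Section 4 contains the extension theorem. The main results and two corollaries are proved in Section 5.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points and scales involved, and $a\approx b$ if $a\lesssim b\lesssim a$. A metric space is *Ahlfors $n$-regular* if it carries a Borel measure giving mass $\approx r^n$ to each ball of radius $r$ less than its diameter.

For $s>1$, an *$s$-snowflake embedding* of $(Z,d)$ is a mapping $\iota\colon Z\to\mathbb R^n$ with
$$|\iota(z)-\iota(z')|^s\approx d(z,z').$$
Every doubling space has a $2$-snowflake embedding into some $\mathbb R^n$ [A]. By David and Toro [DT], the square $[0,1]^2$ has an $s$-snowflake embedding into $\mathbb R^3$ for some $s\in(1,2)$.

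We use two differentiation theorems for a Lipschitz mapping $g$ from a cube in $\mathbb R^j$ to a Banach space $V$.

* If $V$ has the Radon–Nikodym property (RNP), then $g$ is Fréchet differentiable almost everywhere [BL, Chapters 5 and 6]. Reflexive spaces and $\ell^1$ have the RNP.
* For arbitrary $V$, at almost every $x$ there is a seminorm $p_x$ such that
$$\|g(y)-g(z)\|=p_x(y-z)+o(|y-x|+|z-x|)\qquad (y,z\to x).$$
This is Kirchheim's theorem [K].

## 3. Sparsely doubled cubes

Let $j\in\{1,2\}$ and $Q=[0,1]^j$. In this section $\mathbb R^j$, $\mathbb R^{j+1}$ and $\mathbb R^j\times c_0$ carry the supremum norm.

### 3.1. The construction

Let $h(x)$ be the distance from $x\in\mathbb R^j$ to the complement of $\mathbb Z^j+(\frac3{10},\frac5{10})^j$. For $k\ge1$ put $r_k=10^{-4^k}$, so that $r_{k+1}=r_k^4$. Divide $Q$ into *$k$-cubes* of side $r_k$. Let $G_k$ be the set of points having some coordinate in $\frac{r_k}{10}\mathbb Z$. Then $G_1\subset G_2\subset\cdots$.

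All $1$-cubes are called *active*. For $k\ge2$, a $k$-cube is *active* if its distance to $G_{k-1}$ is at least $\sqrt{r_k}=r_{k-1}^2$. The inactive $k$-cubes have total measure $O(r_{k-1})$.

Set $h_k(x)=r_kh(x/r_k)$ on the active $k$-cubes and $h_k=0$ elsewhere. Then $h_k\le r_k/10$, and $h_k$ is the distance to the complement of an open set whose boundary lies in $G_k$. In particular, $h_k$ is $1$-Lipschitz.

Suppose that $k<l$ and that $h_k(x),h_l(x)>0$. Then $x$ lies in an active $l$-cube, so $h_k(x)\ge\operatorname{dist}(x,G_k)\ge\sqrt{r_l}$. Since $h_l(x)\le r_l$ and $\sqrt{r_l}\le r_k^2$, we obtain
$$h_l(x)\le r_k^2\,h_k(x)\qquad\text{whenever } k<l \text{ and } h_k(x)>0. \tag{3.1}$$

Let $\Sigma=\{0,1\}^{\mathbb N}$, and let $\tau_k\colon\Sigma\to\Sigma$ change the $k$th digit. For $\omega\in\Sigma$ define an isometric embedding
$$\sigma_\omega\colon Q\to\mathbb R^j\times c_0,\qquad \sigma_\omega(x)=\big(x,(\omega_kh_k(x))_{k\ge1}\big).$$
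Put $Z_j=\bigcup_\omega\sigma_\omega(Q)$, with the induced metric $d$. As a continuous image of $Q\times\Sigma$, this space is compact.

**Proposition 3.1.** *The mapping*
$$\phi\colon Z_j\to\mathbb R^{j+1},\qquad \phi(x,\xi)=\Big(x,\sum_k2^{-k}\xi_k\Big),$$
*is regular and injective.*

*Proof.* Clearly $\phi$ is $1$-Lipschitz. Let $A\subset Z_j$ and $\rho>0$ satisfy $\operatorname{diam}\phi(A)\le\rho$. We cover $A$ by two closed balls of radius $2\rho$.

Fix $\sigma_\omega(x)\in A$ and consider the finite set $I=\{k:h_k(x)>\rho\}$. Let $\sigma_{\omega'}(x')\in A$. This point is within $\rho$ of $\sigma_{\omega'}(x)$. If $I$ is empty, it is within $2\rho$ of $\sigma_\omega(x)$, and we are done.

Otherwise let $l=\max I$. The points $\phi(\sigma_\omega(x))$ and $\phi(\sigma_{\omega'}(x))$ are at distance at most $2\rho$, and the indices outside $I$ contribute at most $\rho$ to their difference. Thus
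$$\Big|\sum_{i\in I}2^{-i}(\omega_i-\omega_i')h_i(x)\Big|\le3\rho .$$
Suppose that $\omega$ and $\omega'$ differ on $I\setminus\{l\}$, and let $k$ be the first such index. By (3.1), $\rho<h_l(x)\le r_k^2h_k(x)$, and hence
$$2^{-k}h_k(x)\le3\rho+r_k^2h_k(x)\le4r_k^2h_k(x).$$
This is impossible. So $\omega=\omega'$ on $I\setminus\{l\}$, and $\sigma_{\omega'}(x')$ is within $2\rho$ of $\sigma_\omega(x)$ or of $\sigma_{\tau_l\omega}(x)$.

Finally, if $\sigma_\omega(x)\ne\sigma_{\omega'}(x)$, then by (3.1) the first nonzero term of $\sum_i 2^{-i}(\omega_i-\omega'_i)h_i(x)$ exceeds the sum of the others in absolute value. Hence $\phi$ is injective. ∎

### 3.2. Non-embeddability

For a Banach space valued mapping $g$ and points $y,z$ with midpoint $m$, put
$$\Delta^{\rm lin}(g;y,z)=\|g(y)+g(z)-2g(m)\|,$$
$$\Delta(g;y,z)=\|g(y)-g(m)\|+\|g(m)-g(z)\|-\|g(y)-g(z)\| .$$
Both quantities are nonnegative.

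**Lemma 3.2.** *Let $g\colon Z_j\to V$ be a Lipschitz mapping into a Banach space, and let $\varepsilon>0$. There are $k$, an active $k$-cube $P$, and $\omega\in\Sigma$ such that $g_0=g\circ\sigma_\omega$ and $g_1=g\circ\sigma_{\tau_k\omega}$ satisfy*
$$\Delta(g_i;y,z)\le\varepsilon r_k\qquad(y,z\in P,\ i=0,1).$$
*If $V$ has the RNP, the same holds with $\Delta^{\rm lin}$ in place of $\Delta$.*

*Proof.* Almost every $x\in Q$ lies, for each $k$, in a unique $k$-cube $P_k(x)$. Put
$$e_k(x,\omega)=r_k^{-1}\sup\{\Delta(g\circ\sigma_\omega;y,z):y,z\in P_k(x)\}.$$
These functions are uniformly bounded, piecewise constant in $x$, and continuous in $\omega$. For each $\omega$, Kirchheim's theorem gives $e_k(x,\omega)\to0$ for almost every $x$.

Give $\Sigma$ the uniform product measure, which each $\tau_k$ preserves. By dominated convergence,
$$\int_\Sigma\int_Q\big(e_k(x,\omega)+e_k(x,\tau_k\omega)\big)\,dx\,d\omega\longrightarrow0 .$$
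The measure of the union of the active $k$-cubes tends to $1$. Thus, for large $k$, the integrand is less than $\varepsilon$ at some $(x,\omega)$ with $P_k(x)$ active. For $\Delta^{\rm lin}$, use Fréchet differentiability in the same argument. ∎

The next lemma is a finite version of the fact that monotone subsets of the plane are half-planes. Fix $M\ge2$ and, for $i\in\mathbb Z/2M\mathbb Z$, put
$$x_i=\tfrac15\big(\cos\tfrac{\pi i}{M},\sin\tfrac{\pi i}{M}\big),\qquad y_i=\tfrac12(x_i-x_{i+1}).$$
Then $x_{i+M}=-x_i$. The points $y_i$ form a regular polygon inscribed in a Euclidean circle of radius $\frac15\sin\frac{\pi}{2M}$. Its perimeter is at most $2/M$.

**Lemma 3.3.** *Let $g_0,g_1$ be $L^1$-valued mappings defined at $0$ and at all $x_i,y_i$, with $g_0(x_i)=g_1(x_i)$ for every $i$. Then*
$$\begin{aligned}\|g_0(0)-g_1(0)\|\le\sum_i\Big(&\Delta(g_0;x_i,-x_i)+\Delta(g_1;x_i,-x_i)\\&+\Delta(g_0;x_i,-x_{i+1})+\|g_0(y_i)-g_0(y_{i+1})\|\Big).\end{aligned}$$

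*Proof.* The inequality is linear in the distances, and
$$\|u-v\|_{L^1}=\iint|\mathbf 1_{\{u(w)>t\}}-\mathbf 1_{\{v(w)>t\}}|\,dt\,dw.$$
We may therefore assume that $g_0$ and $g_1$ take values in $\{0,1\}$. All terms are then nonnegative integers. Suppose that the right side vanishes and that $g_0(0)\ne g_1(0)$.

If $g_0(x_i)=g_0(-x_i)$ for some $i$, then both $g_0(0)$ and $g_1(0)$ equal this common value. So $g_0(-x_i)\ne g_0(x_i)$ for every $i$. In particular, there is an $i$ with $g_0(x_i)\ne g_0(x_{i+1})$, and then
$$g_0(x_i)=g_0(-x_{i+1})\ne g_0(-x_i)=g_0(x_{i+1}).$$
The third term vanishes at the indices $i$ and $i+M$. Hence $g_0(y_i)=g_0(x_i)$ and $g_0(y_{i+M})=g_0(-x_i)$. These values differ, although the fourth terms force $g_0$ to be constant on the polygon. ∎

**Proposition 3.4.** *Neither $Z_1$ nor $Z_2$ embeds bi-Lipschitzly into a Banach space with the RNP. The space $Z_2$ does not embed bi-Lipschitzly into $L^1$.*

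*Proof.* Let $g\colon Z_j\to V$ be $1$-Lipschitz, and apply Lemma 3.2. Let $p$ be the point of $P$ with relative coordinates $(\frac4{10},\dots,\frac4{10})$. Then
$$d\big(\sigma_\omega(p),\sigma_{\tau_k\omega}(p)\big)=h_k(p)=r_k/10. \tag{3.2}$$
The Euclidean sphere of radius $r_k/5$ about $p$ lies in $P$, and $h_k$ vanishes on it. So $g_0=g_1$ on this sphere.

If $V$ has the RNP, take antipodal points $y,z$ of the sphere. Then
$$2\|g_0(p)-g_1(p)\|\le\Delta^{\rm lin}(g_0;y,z)+\Delta^{\rm lin}(g_1;y,z)\le2\varepsilon r_k .$$
If $j=2$ and $V=L^1$, apply Lemma 3.3 to the mappings $x\mapsto g_i(p+r_kx)$. This gives
$$\|g_0(p)-g_1(p)\|\le(6M\varepsilon+2/M)\,r_k .$$
Choose first $M$ large and then $\varepsilon$ small. In both cases, comparison with (3.2) shows that $g$ contracts some distances by arbitrarily small factors. ∎

### 3.3. Snowflake embeddings

**Lemma 3.5.** *For some $s>1$, the space $Z_2$ has an $s$-snowflake embedding into $\mathbb R^4$.*

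*Proof.* Let $\gamma\colon Q\to\mathbb R^3$ be an $s$-snowflake embedding with $1<s<2$. Put $\alpha=1/s$ and $\psi(x,\xi)=\sum_k\xi_k^\alpha$. We show that $(x,\xi)\mapsto(\gamma(x),\psi(x,\xi))$ is the required embedding.

By (3.1), the nonzero numbers $h_k(x)$ decrease by a factor of at least $10^8$ at each step. The first coordinate in which $\sigma_\omega(x)$ and $\sigma_{\omega'}(x)$ differ therefore dominates the others, and
$$|\psi(\sigma_\omega(x))-\psi(\sigma_{\omega'}(x))|\approx d(\sigma_\omega(x),\sigma_{\omega'}(x))^\alpha. \tag{3.3}$$

Next let $\rho=|x-x'|$. If $0\le b\le a\le b+\rho$ and $a>0$, then $a^\alpha-b^\alpha\le\min\{a^\alpha,\rho a^{\alpha-1}\}$. The sum of this minimum over the nonzero values $a=h_k(x)$ and $a=h_k(x')$ is bounded by geometric series. We get
$$|\psi(\sigma_{\omega'}(x))-\psi(\sigma_{\omega'}(x'))|\lesssim\rho^\alpha. \tag{3.4}$$

For $z=\sigma_\omega(x)$ and $z'=\sigma_{\omega'}(x')$ we have $d(z,z')\approx\rho+d(\sigma_\omega(x),\sigma_{\omega'}(x))$. Hence (3.3) and (3.4) give $\rho^\alpha+|\psi(z)-\psi(z')|\approx d(z,z')^\alpha$. ∎

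For $Z_1$ we use a planar self-similar set, as in [L].

**Lemma 3.6.** *With $s=\log10/\log8$, the space $Z_1$ has an $s$-snowflake embedding into $\mathbb R^2$.*

*Proof.* The space $Z_1$ is isometric to a subset of
$$\mathcal L=\big\{\big(x,(\omega_i10^{-i}h(10^ix))_{i\ge0}\big):x\in[0,1],\ \omega_i\in\{0,1\}\big\}\subset\mathbb R\times c_0,$$
so it suffices to embed $\mathcal L$.

Let $\Gamma$ be the union of the two directed lattice paths
$$(0,0)\to(3,0)\to v\to(4,1)\to(5,1)\to(5,0)\to(8,0),\qquad v\in\{(4,0),(3,1)\}.$$
Each path has ten unit edges, and $\Gamma$ has twelve.

Restricting $x$ to an interval $[\frac i{10},\frac{i+1}{10}]$ and fixing $\omega_0$ divides $\mathcal L$ into twelve copies of itself, scaled by $1/10$. They are joined at their endpoints as the edges of $\Gamma$ are.

In the plane, let $T_e$ be the orientation-preserving similarity of ratio $1/8$ taking $(0,0)$ and $(8,0)$ to the initial and final vertices of the edge $e$. The rhombus
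$$R=\{(x,y):|y|\le\tfrac12\min(x,8-x)\}$$
contains every $T_e(R)$. It therefore contains the attractor $\mathcal A=\bigcup_eT_e(\mathcal A)$.

In both $\mathcal L$ and $\mathcal A$, pieces belonging to disjoint edges are at positive distance. For two distinct edges with a common vertex, the distance between points of their pieces is comparable to the sum of their distances to that vertex. In $\mathcal A$ this holds because the rhombi $T_e(R)$ are separated by a positive angle at the vertex. In $\mathcal L$, the distance from a point of either piece to the vertex is the difference of their first coordinates. Pieces on opposite sides of the vertex are separated by the coordinate $x$, and pieces on the same side by $x$ together with $\omega_0h(x)$.

Each infinite sequence of edges determines a point of $\mathcal L$ and a point of $\mathcal A$. Suppose that it begins with exactly $m$ repetitions of the first edge of $\Gamma$. Then the distances of these points to the initial endpoints are comparable to $10^{-m}$ and $8^{-m}$, respectively. The same holds for the last edge and the final endpoints.

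Now compare two sequences. Removing their common prefix rescales the distance in $\mathcal L$ and the $s$th power of the distance in $\mathcal A$ by the same factor, since $8^s=10$. By the preceding two paragraphs, these two quantities are comparable. So the sequences define an $s$-snowflake embedding $\mathcal L\to\mathcal A$. ∎

## 4. Extension of regular mappings

The main result of this section is the following.

**Theorem 4.1.** *Let $(Z,d)$ be a nonempty compact metric space with an $s$-snowflake embedding into $\mathbb R^n$ and a regular mapping $\phi\colon Z\to\mathbb R^m$. Then $Z$ embeds bi-Lipschitzly into a deformed $n$-space $X$ that admits a regular mapping $F\colon X\to\mathbb R^N$ for every $N\ge\max\{n,m+1\}$. If in addition $\phi$ is injective and $N\ge2n+1$, then $F$ can be chosen injective.*

### 4.1. Auxiliary results

Identify $Z$ with its image $E\subset\mathbb R^n$. Let $\delta(x)=\operatorname{dist}(x,E)$, and let $e_x\in E$ be a point nearest to $x$. Following [S2], define
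$$D(x,y)=\inf_\gamma\int_\gamma\delta^{s-1}\,|dx|,$$
where $\gamma$ ranges over the rectifiable curves from $x$ to $y$. We include a proof of the properties that we need.

**Lemma 4.2.** *We have*
$$D(x,y)\approx|x-y|\,\big(|x-y|+\delta(x)\big)^{s-1}. \tag{4.1}$$
*In particular, $D\approx d$ on $E$. Moreover, $X=(\mathbb R^n,D)$ is a deformed $n$-space.*

*Proof.* Integration along the segment $[x,y]$ gives the upper bound.

We first prove the lower bound on $E$. Let $u\colon E\to\mathbb R$ be $1$-Lipschitz for $d$, so that $|u(e)-u(e')|\le C|e-e'|^s$. With $K=2^{s+1}C$, put
$$\tilde u(x)=\min_{e\in E}\big(u(e)+K|x-e|^s\big).$$
If $e$ attains the minimum, then comparison with $e_x$ gives
$$K|x-e|^s\le C\,(2|x-e|)^s+K\delta(x)^s.$$
Thus $|x-e|^s\le2\delta(x)^s$. It follows that $\tilde u=u$ on $E$ and that
$$\tilde u(y)-\tilde u(x)\le K\big(|y-e|^s-|x-e|^s\big)\lesssim|x-y|\big(|x-y|+\delta(x)\big)^{s-1}.$$
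So $\tilde u$ is locally Lipschitz, and its derivative along any unit speed curve is $\lesssim\delta^{s-1}$ in absolute value. Taking $u=d(e,\cdot)$ yields
$$|e-e'|^s\lesssim D(e,e')\qquad(e,e'\in E).$$

Now let $x,y$ be arbitrary. The right side of (4.1) is symmetric up to a constant, so we may assume that $\delta(y)\le\delta(x)$. Considering the part of a curve inside $B(x,\delta(x)/2)$, we see that
$$D(x,y)\gtrsim\min\{|x-y|,\delta(x)\}\,\delta(x)^{s-1}.$$
This proves (4.1) if $|x-y|\le\delta(x)$. Otherwise it gives $\delta(x)^s\lesssim D(x,y)$, and then
$$|x-y|^s\lesssim|e_x-e_y|^s+\delta(x)^s\lesssim D(e_x,e_y)+\delta(x)^s\lesssim D(x,y)+\delta(x)^s\lesssim D(x,y).$$

By (4.1), the identity $\mathbb R^n\to X$ is quasisymmetric with control function $C\max\{t,t^s\}$. Also $X$ is a proper length space, hence geodesic.

Finally let $d\mu=\delta^{n(s-1)}dx$. Given $x$ and $r>0$, put $R=r(r+\delta(x))^{s-1}$. Clearly $\mu(B(x,r))\lesssim R^n$. By (4.1), the integral of $\delta^{s-1}$ over any segment of length $r/2$ in $B(x,r)$ is $\gtrsim R$. Hölder's inequality and Fubini's theorem, applied to parallel segments, give $\mu(B(x,r))\gtrsim R^n$. Since
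$$B(x,r/C)\subset B_D(x,R)\subset B(x,Cr),$$
the space $X$ is Ahlfors $n$-regular. ∎

### 4.2. Proof of Theorem 4.1

Take a Whitney triangulation of $\Omega=\mathbb R^n\setminus E$, obtained in the usual way by subdividing dyadic Whitney cubes. It is locally finite in $\Omega$, its $n$-simplices fall into finitely many similarity classes, and $\operatorname{diam}S\approx\delta$ on each $n$-simplex $S$. Each vertex belongs to boundedly many simplices.

*Step 1: definition of $F$.* For a vertex $v$ put
$$\lambda_v=\delta(v)^s,\qquad p_v=(\phi(e_v),\lambda_v,0)\in\mathbb R^m\times\mathbb R\times\mathbb R^{N-m-1}.$$
Enumerate the vertices and choose $F(v)\in B(p_v,\lambda_v/2)$ successively. For each $n$-simplex containing $v$, we require $F(v)$ to be at distance at least $c\lambda_v$ from the affine hull of the images of its earlier vertices.

There are boundedly many such hulls, each of dimension at most $n-1<N$. For a small fixed $c>0$, their $c\lambda_v$-neighborhoods occupy at most half the volume of the ball. So the choice is possible.

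Extend $F$ affinely to each simplex, and put $F=(\phi,0,0)$ on $E$. If $x$ lies in a simplex with vertex $v$, then $\lambda_v\approx\delta(x)^s$ and
$$|\phi(e_v)-\phi(e_x)|\lesssim|e_v-e_x|^s\lesssim\delta(x)^s.$$
Therefore, for all $x\in\mathbb R^n$,
$$F_{m+1}(x)\approx\delta(x)^s,\qquad|F(x)-F(e_x)|\lesssim\delta(x)^s. \tag{4.2}$$

Let $S$ be an $n$-simplex and $\lambda=(\operatorname{diam}S)^s$. Its image has diameter $\lesssim\lambda$ and, by the choice of the vertices, $n$-volume $\gtrsim\lambda^n$. So all singular values of the affine mapping $F|_S$ are comparable to $\lambda/\operatorname{diam}S$. By (4.1),
$$|F(x)-F(y)|\approx D(x,y)\qquad(x,y\in S). \tag{4.3}$$

*Step 2: $F$ is Lipschitz.* If $|x-y|\le\delta(x)/2$, apply (4.3) along the segment $[x,y]$. Otherwise $\delta(x),\delta(y)\le3|x-y|$, and (4.2) gives
$$|F(x)-F(y)|\lesssim\delta(x)^s+\delta(y)^s+|e_x-e_y|^s\lesssim|x-y|^s\lesssim D(x,y).$$

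*Step 3: $F$ is regular.* Let $A\subset X$ satisfy $\operatorname{diam}F(A)\le\rho$, and put $\lambda=\sup_A\delta^s$. By (4.2), $\lambda$ is finite, and the set $\{\phi(e_x):x\in A\}$ has diameter $\lesssim\rho+\lambda$. Now $\phi$ is regular and $D(x,e_x)\lesssim\lambda$ for $x\in A$. Hence $A$ is covered by boundedly many $D$-balls of radius $C(\rho+\lambda)$.

Fix a large constant $C_1$. If $\lambda\le C_1\rho$, we are done. If $\lambda>C_1\rho$, the first relation in (4.2) shows that $\delta^s\approx\lambda$ throughout $A$. Every $n$-simplex meeting $A$ then has Euclidean diameter $\approx\lambda^{1/s}$, while the covering balls have Euclidean diameter $\lesssim\lambda^{1/s}$. So $A$ meets boundedly many $n$-simplices. By (4.3), its intersection with each has $D$-diameter $\lesssim\rho$.

*Step 4: injectivity.* Suppose that $\phi$ is injective and $N\ge2n+1$. By avoiding a further null set at each choice in Step 1, we make any $2n+2$ of the points $F(v)$ affinely independent. Then $F$ is injective on $\Omega$. It is injective on $E$, and $F(\Omega)\cap F(E)=\emptyset$ by (4.2). ∎

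## 5. Proofs of the main results

*Proof of Theorem A.* By Lemma 3.6 and Proposition 3.1, Theorem 4.1 applies to $Z_1$ with $m=2$ and any $n\ge2$. The resulting deformed $n$-space maps regularly into $\mathbb R^{\max\{n,3\}}$. It contains a bi-Lipschitz copy of $Z_1$, so Proposition 3.4 excludes the embeddings. ∎

*Proof of Theorem B.* Argue in the same way with $Z_2$, using Lemma 3.5, $m=3$ and any $n\ge4$. ∎

*Proof of Theorem C.* The space $Z$ is doubling. Indeed, cover the image of a ball of radius $r$ by boundedly many Euclidean balls of radius $cr$, with $c$ small, and apply regularity to each. Assouad's theorem gives a $2$-snowflake embedding of $Z$ into $\mathbb R^n$ for all large $n$. Now apply Theorem 4.1. ∎

For the corollaries, note that a regular mapping $F$ satisfies
$$\operatorname{diam}F(K)\approx\operatorname{diam}K\qquad\text{for every continuum }K. \tag{5.1}$$
This holds because $K$ is connected and is covered by boundedly many balls of radius $C\operatorname{diam}F(K)$. In particular, $F$ distorts lengths of curves by a bounded factor. Its fibers also have bounded cardinality.

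**Corollary 5.1.** *For every $n\ge3$ there is a deformed $n$-space that admits regular mappings into $\mathbb R^n$, none of which is open.*

*Proof.* We use the following case of the embedding theorem of [GW]. If a proper geodesic space admits a continuous open mapping into $\mathbb R^n$ of bounded multiplicity satisfying (5.1), then it embeds bi-Lipschitzly into a Euclidean space. The space of Theorem A does not so embed. ∎

Thus openness cannot be omitted from that embedding theorem, even for Loewner manifolds quasisymmetric to $\mathbb R^n$.

**Corollary 5.2.** *There is a closed Ahlfors $2$-regular set $S\subset\mathbb R^5$, homeomorphic to the plane, whose inner metric is Ahlfors $2$-regular and Loewner but admits no bi-Lipschitz embedding into a Banach space with the RNP.*

*Proof.* Apply Theorem 4.1 to $Z_1$ with $n=2$ and $N=5$, choosing $F$ injective, and put $S=F(X)$. Since $F$ is regular, it is proper. So $S$ is closed and $F\colon X\to S$ is a homeomorphism. Regularity also shows that $F_*\mu$ gives mass $\approx r^2$ to each ball of radius $r$ centered on $S$. By (5.1), $F$ is bi-Lipschitz from $X$ to $S$ with its inner metric. The remaining assertions therefore follow from those for $X$. ∎

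## References

[A] P. Assouad, *Plongements lipschitziens dans $\mathbb R^n$*, Bull. Soc. Math. France 111 (1983).

[BL] Y. Benyamini and J. Lindenstrauss, *Geometric Nonlinear Functional Analysis, Vol. 1*, Amer. Math. Soc., 2000.

[CK1] J. Cheeger and B. Kleiner, *Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon–Nikodym property*, Geom. Funct. Anal. 19 (2009).

[CK2] J. Cheeger and B. Kleiner, *Metric differentiation, monotonicity and maps to $L^1$*, Invent. Math. 182 (2010).

[CK3] J. Cheeger and B. Kleiner, *Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$*, Geom. Funct. Anal. 23 (2013).

[DE] G. C. David and S. Eriksson-Bique, *Regular mappings and non-existence of bi-Lipschitz embeddings for slit carpets*, Adv. Math. 364 (2020).

[DS1] G. David and S. Semmes, *Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings*, in Analysis and Partial Differential Equations, Dekker, 1990.

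[DS2] G. David and S. Semmes, *Fractured Fractals and Broken Dreams*, Oxford Univ. Press, 1997.

[DT] G. David and T. Toro, *Reifenberg flat metric spaces, snowballs, and embeddings*, Math. Ann. 315 (1999).

[GW] C.-Y. Guo and M. Williams, *Geometric function theory: the art of pullback factorization*, arXiv preprint, 2016.

[HK] J. Heinonen and P. Koskela, *Quasiconformal maps in metric spaces with controlled geometry*, Acta Math. 181 (1998).

[HR] J. Heinonen and S. Rickman, *Geometric branched covers between generalized manifolds*, Duke Math. J. 113 (2002).

[HS] J. Heinonen and S. Semmes, *Thirty-three yes or no questions about mappings, measures, and metrics*, Conform. Geom. Dyn. 1 (1997).

[K] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994).

[L] T. J. Laakso, *Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\mathbb R^n$*, Bull. London Math. Soc. 34 (2002).

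[LP] U. Lang and C. Plaut, *Bilipschitz embeddings of metric spaces into space forms*, Geom. Dedicata 87 (2001).

[LS] J. R. Lee and A. Sidiropoulos, *Near-optimal distortion bounds for embedding doubling spaces into $L_1$*, Proc. 43rd ACM Symposium on Theory of Computing, 2011.

[M] S. Merenkov, *A Sierpiński carpet with the co-Hopfian property*, Invent. Math. 180 (2010).

[S1] S. Semmes, *Bi-Lipschitz mappings and strong $A_\infty$ weights*, Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993).

[S2] S. Semmes, *On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights*, Rev. Mat. Iberoamericana 12 (1996).

[S3] S. Semmes, *Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincaré inequalities*, Selecta Math. 2 (1996).
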